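\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cov}{\mathrm{C}}
\newcommand{\kP}{\mathsf P}
\newcommand{\kE}{\mathsf E}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{The straight line is the hardest path to cover\\ by simple random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the probability that simple random walk on $\Z^d$, $d\geq 2$, visits every vertex of a given path during its first $L$ steps. Procaccia and Zhang \cite{PZ} proved that, among monotone paths with $N$ steps from the origin, this probability is largest for the diagonal staircase. They conjectured that it is smallest for the straight segment.

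We prove the conjecture for all $d$, $N$ and $L$. The segment is in fact a minimizer among all paths with $N$ steps, monotone or not, and for $N+4\leq L<\infty$ it is the only one up to symmetry. More generally, contracting a finite configuration of points increases its vector of local times in the increasing supermodular order. The main tool is an exact identity of Slepian type, which compares two Markov chains through their Green functions. It also yields comparison results for random interlacements and for the expected volume of the random walk sausage.
\end{abstract}

\section{Introduction}

Let $X$ be simple random walk on $\Z^d$, $d\geq 2$, and let $P_x$ be its law when started from $x$. For a tuple $a=(a_0,\dots,a_N)$ of vertices and $L\in\N\cup\{\infty\}$, the \emph{covering probability} of $a$ is
\begin{equation}\label{eq:cov}
\cov_L(a)=P_0\big[\text{each $a_i$ is visited by $X$ at some time $t\leq L$}\big].
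\end{equation}
A \emph{path with $N$ steps} is a tuple $\gamma=(\gamma_0,\dots,\gamma_N)$ with $\gamma_0=0$ whose consecutive entries are nearest neighbors. It is \emph{monotone} if $|\gamma_N|_1=N$, and \emph{straight} if all its steps are equal. Two monotone paths play a special role:
\begin{itemize}
\item[(i)] the \emph{segment} $\sigma$, with steps $e_1,e_1,e_1,\dots$;
\item[(ii)] the \emph{staircase} $\tau$, with steps $e_1,e_2,\dots,e_d,e_1,e_2,\dots$.
\end{itemize}
Procaccia and Zhang \cite{PZ} showed that $\cov_L(\gamma)\leq \cov_L(\tau)$ for every path $\gamma$ from the origin to the sphere $\{|x|_1=N\}$. They deduced that for $d\geq4$ these probabilities decay exponentially in $N$, and treated $d=3$ in \cite{PZ3}. For the other extreme, they conjectured in \cite{PZ} that $\cov_L(\gamma)\geq\cov_L(\sigma)$ for every monotone path with $N$ steps and every $L\geq N$. To our knowledge this has remained open. We prove it here in a stronger form.

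\begin{theorem}[The segment is the hardest path to cover]\label{thm:main}
Let $d\geq2$, $N\geq1$ and $L\in\N\cup\{\infty\}$. Every path $\gamma$ with $N$ steps satisfies
\begin{equation}\label{eq:main}
\cov_L(\gamma)\geq \cov_L(\sigma).
\end{equation}
If $\gamma$ is not straight, the inequality is strict for $N+4\leq L<\infty$, and also for $L=\infty$ when $d\geq3$.
\end{theorem}

The method of \cite{PZ} is based on folding. One takes a hyperplane of symmetry of the lattice and reflects the far part of a set onto the side of the starting point, which makes the set easier to cover. Arguments of this kind also underlie the inequalities for Brownian motion in \cite{BS,PS}. Repeated folding brings any path close to the diagonal, and so identifies the maximizer. To identify the minimizer in this way, one would need to obtain every monotone path from the segment by folding, and this is impossible. For example, the planar path with steps $e_1,e_1,e_2,e_1,e_1$ meets each of its supporting mirrors only in an initial or a final piece. It is therefore not the fold of any path that is not congruent to it.

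We compare two configurations directly, using only the differences between pairs of their points. For $x,y\in\Z^d$, write $x\preceq y$ if $|x|_1\equiv|y|_1 \pmod 2$ and, for each $k\leq d$, the sum of the $k$ largest of $|x_1|,\dots,|x_d|$ is at most the corresponding sum for $y$. We call $a=(a_0,\dots,a_N)$ a \emph{contraction} of $b=(b_0,\dots,b_N)$ if
\begin{equation}\label{eq:contraction}
a_j-a_i\preceq b_j-b_i\qquad\text{for all }i,j.
\end{equation}
The points of a tuple need not be distinct. Let
\[
\ell_L(a)=\big(\#\{0\leq t\leq L: X_t=a_i\}\big)_{0\leq i\leq N}
\]
be the vector of local times on $a$. Supermodular functions are defined in Section~\ref{sec:super}.

\begin{theorem}[Contraction principle]\label{thm:contraction}
Let $a$ be a contraction of $b$, with $a_0=b_0=0$. For every $L\in\N$ and every bounded, increasing, supermodular function $f$,
\begin{equation}\label{eq:contr}
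E_0\big[f(\ell_L(a))\big]\geq E_0\big[f(\ell_L(b))\big].
\end{equation}
In particular, $\cov_L(a)\geq\cov_L(b)$ for all $L\in\N\cup\{\infty\}$.
\end{theorem}

Inequality \eqref{eq:contr} also compares the probabilities of visiting each point a prescribed minimum number of times, and all exponential moments $E_0[e^{\lambda V}]$, $\lambda>0$, of the number $V$ of indices whose point is visited. Together with Theorem~\ref{thm:main}, it determines both extremal monotone paths.

\begin{corollary}\label{cor:twosided}
Every monotone path $\gamma$ with $N$ steps satisfies
\[
\cov_L(\sigma)\leq\cov_L(\gamma)\leq\cov_L(\tau),\qquad L\in\N\cup\{\infty\}.
\]
For all sufficiently large finite $L$, equality on either side holds only if $\gamma$ is the image of the corresponding path under a symmetry of the lattice.
\end{corollary}

The upper bound is due to \cite{PZ}, and our argument gives a new proof of it. All three statements pass to lazy and continuous-time walks, as far as the non-strict inequalities between covering probabilities are concerned, by conditioning on the number of jumps.

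Theorem~\ref{thm:contraction} is an analogue of Slepian's lemma \cite{Slepian}, in the form which states that increasing the covariances of a Gaussian vector, with variances fixed, increases it in the supermodular order (see \cite{MS}). The closest result we know for Markovian objects is due to Eisenbaum \cite{Eisenbaum}, who extended Gaussian comparison inequalities to infinitely divisible permanental vectors. Estimating covering through two-point quantities goes back to Matthews \cite{Matthews}. A comparison of transition probabilities at all times also proves the Pascal principle for a single moving target, see \cite{DGRS}. Here we need an exact comparison, for one trajectory, many targets and a fixed time horizon.

Let us outline the proof. The indicator of covering has nonnegative mixed differences in any two distinct local times. We write the difference of the two sides of \eqref{eq:contr} as a sum over hybrid trajectories. The main terms follow the walk among the points of $a$ until a visit to some $a_i$, then jump to some $b_j$, and continue among the points of $b$. The jump is weighted by the difference between the transition probabilities from $a_i$ to $a_j$ and from $b_i$ to $b_j$, and the trajectory contributes a mixed difference of $f$ in the coordinates $i$ and $j$. For $i\neq j$ both factors are nonnegative. For $i=j$ the mixed difference may be negative, but the weight is zero, because return probabilities do not depend on the point. No interpolation between $a$ and $b$ is needed. This matters, since intermediate kernels need not come from a Markov chain.

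Section~\ref{sec:notation} fixes the notation. Section~\ref{sec:kernel} shows that the transition probabilities of the walk are monotone for $\preceq$. Section~\ref{sec:identity} proves the comparison identity and Theorem~\ref{thm:contraction}. Theorem~\ref{thm:main} and Corollary~\ref{cor:twosided} are proved in Section~\ref{sec:proof}. Section~\ref{sec:ext} treats sausages and random interlacements.

\section{Notation and preliminaries}\label{sec:notation}

\subsection{Basic notation}

We write $\N=\{0,1,\dots\}$, $e_1,\dots,e_d$ for the standard basis of $\Z^d$, $|x|_1=\sum_i|x_i|$, and $\langle\cdot,\cdot\rangle$ for the Euclidean inner product. The transition probabilities of the walk are $p_t(x)=P_0[X_t=x]$. They are invariant under permutations and sign changes of the coordinates of $x$.

\subsection{Supermodular functions}\label{sec:super}

Let $E$ be a finite set. For $x\in E$, let $\delta_x\in\N^E$ be the unit vector at $x$. For $F:\N^E\to\R$, set
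\[
\Delta_xF(n)=F(n+\delta_x)-F(n).
\]
The function $F$ is \emph{increasing} if $\Delta_xF\geq0$ for all $x$, and \emph{supermodular} if $\Delta_x\Delta_yF\geq0$ for all $x\neq y$. No condition is imposed on $\Delta_x\Delta_xF$.

Our main example, on $E=\{0,\dots,N\}$, is $f_*(n)=\prod_i\one\{n_i\geq1\}$. It is increasing, and for $i\neq j$,
\begin{equation}\label{eq:mixed}
\Delta_i\Delta_jf_*(n)=\one\{n_i=n_j=0\}\prod_{k\neq i,j}\one\{n_k\geq1\}\geq0.
\end{equation}
The function $\one\{n=0\}$ is also supermodular, since it equals each of its mixed differences.

\subsection{Killed chains}\label{sec:killed}

A \emph{killed chain} on a finite set $E$ is specified by a finite measure $\mu$ on $E$ and a substochastic matrix $Q$ with $Q^k\to0$. Its trajectory $Z_0,\dots,Z_{\zeta-1}$ starts according to $\mu$ and moves according to $Q$ until it is killed. We write $\kP_\mu$ for the resulting measure, which has total mass $\mu(E)$, and $\kE_\mu$ for the corresponding integral. The subscript $x$ stands for the unit mass at $x$. The lifetime $\zeta$ has a geometric tail, so all sums in Section~\ref{sec:identity} converge absolutely. Put
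\begin{equation}\label{eq:Gh}
G=\sum_{k\geq1}Q^k,\qquad h=\mu(I+G).
\end{equation}
Thus $G(x,y)$ is the mean number of visits to $y$ strictly after a start at $x$, and $h(y)$ is the mean number of visits to $y$ under $\kP_\mu$. Finally, define the counting vectors
\[
n_k=\sum_{j<k}\delta_{Z_j}\quad(0\leq k\leq\zeta),\qquad n^+=n_\zeta-\delta_{Z_0}.
\]

\section{Monotonicity of the transition probabilities}\label{sec:kernel}

Here we show that $p_t$ decreases along $\preceq$, and that the segment and the staircase are extremal for contraction. The ingredients are classical: the reflection principle, and Muirhead's description of majorization by unit transfers (see \cite{MOA}). We give the short proofs.

\begin{lemma}\label{l:reflection}
Let $v$ be one of $2e_i$, $e_i+e_j$, $e_i-e_j$, where $i\neq j$. If $z\in\Z^d$ and $\langle z,v\rangle\geq0$, then $p_t(z+v)\leq p_t(z)$ for all $t\in\N$.
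\end{lemma}

\begin{proof}
Let $\lambda(w)=2\langle w,v\rangle/\langle v,v\rangle$, which equals $w_i$, $w_i+w_j$ or $w_i-w_j$, respectively. It is integer-valued, changes by at most one along an edge, and satisfies $\lambda(v)=2$. Put $c=\lambda(z)+1\geq1$. The reflection $w\mapsto w-(\lambda(w)-c)v$ is an automorphism of $\Z^d$ which fixes $\{\lambda=c\}$ pointwise and maps $z+v$ to $z$.

Since $\lambda(0)<c<\lambda(z+v)$, every path from $0$ to $z+v$ meets $\{\lambda=c\}$. Reflecting the part after the first meeting maps the $t$-step paths ending at $z+v$ injectively to $t$-step paths ending at $z$.
\end{proof}

\begin{lemma}\label{l:monotone}
If $x\preceq y$, then $p_t(x)\geq p_t(y)$ for all $t\in\N$.
\end{lemma}

\begin{proof}
By symmetry we may assume that the coordinates of $x$ and of $y$ are nonnegative and nonincreasing. Write $S_k(x)=x_1+\dots+x_k$, so that $S_k(x)\leq S_k(y)$ for all $k$.

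We first reduce to the case $S_d(x)=S_d(y)$. Suppose that $S_d(x)<S_d(y)$, and let $r$ be the first index with $x_r=x_d$. We claim that $S_k(x)<S_k(y)$ for all $k\geq r$. Indeed, equality for such a $k$ would give $y_k\leq x_k=x_d$. Then $y_m\leq x_m$ for all $m>k$, and hence $S_d(y)\leq S_d(x)$, a contradiction. Thus $x+e_r$ has nonincreasing coordinates, and its partial sums are still bounded by those of $y$.

Repeat this until the totals agree. By the parity condition, an even number of unit vectors has been added. Grouping them in consecutive pairs, we have added vectors of the form $2e_i$ or $e_i+e_j$ to points with nonnegative coordinates. By Lemma~\ref{l:reflection}, this has not increased $p_t$.

It remains to prove that $p_t(y)\leq p_t(x)$ whenever $x$ has nonincreasing coordinates and $y\in\Z^d$ satisfies $S_k(y)\geq S_k(x)$ for all $k$, with equality for $k=d$. We use induction on $|y-x|_1$. Let $y\neq x$, and let $i$ be the first index with $y_i\neq x_i$, so that $y_i>x_i$. Let $j>i$ be the first index with $y_j<x_j$, and set $y'=y-e_i+e_j$. Then
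\[
y'_i\geq x_i\geq x_j\geq y'_j,
\]
so Lemma~\ref{l:reflection} gives $p_t(y)\leq p_t(y')$. For $i\leq k<j$ we have $S_k(y)\geq S_k(x)+1$. Hence $y'$ satisfies the same hypotheses as $y$, and $|y'-x|_1=|y-x|_1-2$. This completes the induction.
\end{proof}

\begin{lemma}\label{l:extremes}
(a) Every path with $N$ steps is a contraction of $\sigma$.

(b) If $b=(b_0,\dots,b_N)$ satisfies $|b_i|_1=i$ for all $i$, then $\tau$ is a contraction of $b$.
\end{lemma}

\begin{proof}
Fix $i<j$ and put $m=j-i$.

(a) For a path $\gamma$, the integer $|\gamma_j-\gamma_i|_1$ is at most $m$ and has the parity of $m$. Hence $\gamma_j-\gamma_i\preceq me_1=\sigma_j-\sigma_i$.

(b) The vector $y=b_j-b_i$ satisfies $|y|_1\geq m$ and $|y|_1\equiv m\pmod2$. Write $m=qd+r$ with $0\leq r<d$. The $k$ largest coordinates of $\tau_j-\tau_i$ sum to $kq+\min(k,r)$. Suppose that the $k$ largest of the $|y_s|$ had a smaller sum. Then the $k$th largest, and thus all the remaining ones, would be at most $q$. This would give $|y|_1<dq+r=m$, which is false. Hence $\tau_j-\tau_i\preceq y$.
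\end{proof}

\section{A comparison identity for Markov chains}\label{sec:identity}

The law of the occupation counts of a killed chain is determined by $h$ and $G$, as is seen from Kac's moment formula \cite{FP}. In Section~\ref{sec:id} we express the effect of changing $h$ and $G$ through first and second differences of the test function. The formula can be viewed as a probabilistic form of the resolvent identity. In Section~\ref{sec:horizon} we apply it to chains in space-time, which allows us to keep the time horizon fixed.

\subsection{The identity}\label{sec:id}

Consider two killed chains $(\mu,Q)$ and $(\mu',Q')$ on the same finite set $E$. Objects attached to the second carry a prime. Fix a bounded function $F:\N^E\to\R$. For $n\in\N^E$ and $x,y\in E$, define
\begin{equation}\label{eq:w}
w(n,y)=\kE'_y\big[\Delta_yF(n+n^+)\big],\qquad
D(n;x,y)=\kE'_y\big[\Delta_x\Delta_yF(n+n^+)\big].
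\end{equation}
In these expressions $n$ is fixed, and only $n^+$ is integrated. Note that
\begin{equation}\label{eq:Dw}
D(n;x,y)=w(n+\delta_x,y)-w(n,y).
\end{equation}

\begin{proposition}\label{p:identity}
With this notation,
\begin{multline}\label{eq:identity}
\kE_\mu\big[F(n_\zeta)-F(0)\big]-\kE'_{\mu'}\big[F(n_\zeta)-F(0)\big]\\
=\sum_{y}(h-h')(y)\,w(0,y)
+\kE_\mu\Big[\sum_{k<\zeta}\sum_y(G-G')(Z_k,y)\,D(n_k;Z_k,y)\Big].
\end{multline}
\end{proposition}

\begin{proof}
We begin with the second chain. Adding its visits one at a time, from the last to the first, gives
\[
F(n+n_\zeta)-F(n)=\sum_{k<\zeta}\Delta_{Z_k}F\Big(n+\sum_{k<j<\zeta}\delta_{Z_j}\Big).
\]
By the Markov property at time $k$, and taking $n=0$,
\begin{equation}\label{eq:second}
\kE'_{\mu'}\big[F(n_\zeta)-F(0)\big]=\sum_yh'(y)\,w(0,y).
\end{equation}
The same argument, with the visit at time $0$ left out, shows that for all $n$ and $x$,
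\begin{equation}\label{eq:restart}
\kE'_x\big[F(n+n^+)\big]=F(n)+\sum_yG'(x,y)\,w(n,y).
\end{equation}
Subtract \eqref{eq:restart} at $n$ from \eqref{eq:restart} at $n+\delta_x$. By \eqref{eq:w} and \eqref{eq:Dw}, the result is
\begin{equation}\label{eq:onestep}
\Delta_xF(n)=w(n,x)-\sum_yG'(x,y)\,D(n;x,y).
\end{equation}

We now follow the first chain and add its visits from the first to the last. By \eqref{eq:onestep},
\begin{equation}\label{eq:forward}
F(n_\zeta)-F(0)=\sum_{k<\zeta}\Delta_{Z_k}F(n_k)
=\sum_{k<\zeta}w(n_k,Z_k)-\sum_{k<\zeta}\sum_yG'(Z_k,y)\,D(n_k;Z_k,y).
\end{equation}
By \eqref{eq:Dw},
\[
w(n_k,Z_k)=w(0,Z_k)+\sum_{j<k}D(n_j;Z_j,Z_k).
\]
The function $D(n_j;Z_j,\cdot)$ is determined by $Z_0,\dots,Z_j$. Summing over $k$ and using the Markov property at time $j$, we obtain
\begin{equation}\label{eq:first}
\kE_\mu\Big[\sum_{k<\zeta}w(n_k,Z_k)\Big]
=\sum_yh(y)\,w(0,y)+\kE_\mu\Big[\sum_{j<\zeta}\sum_yG(Z_j,y)\,D(n_j;Z_j,y)\Big].
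\end{equation}
Integrate \eqref{eq:forward}, insert \eqref{eq:first} and subtract \eqref{eq:second}. This gives \eqref{eq:identity}.
\end{proof}

In particular, every term on the right-hand side of \eqref{eq:identity} is nonnegative if
\begin{equation}\label{eq:signs}
(h-h')(y)\,\Delta_yF\geq0\quad\text{and}\quad (G-G')(x,y)\,\Delta_x\Delta_yF\geq0\qquad\text{for all }x,y\in E.
\end{equation}

\subsection{Comparison at a fixed time}\label{sec:horizon}

In this subsection $X$ is any Markov chain on a countable set, $a_0,\dots,a_N$ are states, and $L\in\N$. The initial distribution may be an infinite measure, as long as the numbers $P[X_t=a_j]$ are finite. Order the set
\[
E=\{0,\dots,L\}\times\{0,\dots,N\}
\]
lexicographically. Call $(t,i)\in E$ a \emph{mark} if $X_t=a_i$, and call $i$ its \emph{label}. List the marks in increasing order as $Z_0,\dots,Z_{\zeta-1}$.

The event $\{Z_0=z_0,\dots,Z_k=z_k\}$, where $z_k=(s,i)$, is determined by $X_0,\dots,X_s$ and implies $X_s=a_i$. On this event the later marks are determined by $(s,i)$ and $(X_t)_{t\geq s}$. Hence, on the event that there is at least one mark, $Z$ is a killed chain on $E$. Its quantities \eqref{eq:Gh} are
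\begin{equation}\label{eq:spacetime}
h(t,j)=P[X_t=a_j],\qquad
G\big((s,i),(t,j)\big)=
\begin{cases}
P_{a_i}[X_{t-s}=a_j]&\text{if }(s,i)<(t,j),\\
0&\text{otherwise.}
\end{cases}
\end{equation}
For $n\in\N^E$, let $(\pi n)_i=\sum_tn(t,i)$. Then $\pi n_\zeta$ is the vector $\ell_L(a)$ of local times of $X$.

\begin{proposition}\label{p:horizon}
Let $X$ and $X'$ be two such chains, with states $a_0,\dots,a_N$ and $b_0,\dots,b_N$, respectively. Suppose that for all $0\leq t\leq L$ and all $i,j$,
\begin{itemize}
\item[(a)] $P[X_t=a_j]\geq P'[X'_t=b_j]$,
\item[(b)] $P_{a_i}[X_t=a_j]\geq P'_{b_i}[X'_t=b_j]$, with equality when $i=j$.
\end{itemize}
Then for every bounded, increasing, supermodular $f$,
\[
E\big[f(\ell_L(a))-f(0)\big]\geq E'\big[f(\ell'_L(b))-f(0)\big].
\]
If (a) always holds with equality, $f$ need not be increasing.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{p:identity} to the two chains of marks and to $F=f\circ\pi$. Trajectories without marks contribute zero to both sides. We have
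\[
\Delta_{(t,j)}F=(\Delta_jf)\circ\pi,\qquad \Delta_{(s,i)}\Delta_{(t,j)}F=(\Delta_i\Delta_jf)\circ\pi.
\]
By \eqref{eq:spacetime}, the first condition in \eqref{eq:signs} follows from (a). For two marks with different labels, the second condition follows from (b) and supermodularity. For two marks with the same label it holds because $G-G'$ vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:contraction}]
Take $X$ and $X'$ to be simple random walks started at the origin. By \eqref{eq:contraction} and Lemma~\ref{l:monotone},
\[
p_t(a_j-a_i)\geq p_t(b_j-b_i),
\]
and both sides equal $p_t(0)$ when $i=j$. This is condition (b) of Proposition~\ref{p:horizon}. Since $a_0=b_0=0$, the case $i=0$ gives condition (a). This proves \eqref{eq:contr}. Taking $f=f_*$ gives $\cov_L(a)\geq\cov_L(b)$ for finite $L$, and the case $L=\infty$ follows by monotone convergence.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

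Inequality \eqref{eq:main} follows from Theorem~\ref{thm:contraction} and Lemma~\ref{l:extremes}(a). It remains to prove strictness. Since all terms in \eqref{eq:identity} are nonnegative, it is enough to exhibit one that is positive. Lemma~\ref{l:oneterm} isolates such a term, and we then use it for both extremal paths.

\subsection{A lower bound on the difference}

\begin{lemma}\label{l:oneterm}
Let $a$ be a contraction of $b$, with $a_0=b_0=0$, and assume that the points of $b$ are distinct. Let $0\leq i<j\leq N$. Suppose that $(a_0,\dots,a_i)$ is a self-avoiding path and that $a_j\notin\{a_0,\dots,a_{i-1}\}$. Then for $j\leq L<\infty$,
\begin{equation}\label{eq:oneterm}
\cov_L(a)-\cov_L(b)\geq(2d)^{-i}\,\big(p_{j-i}(a_j-a_i)-p_{j-i}(b_j-b_i)\big)\,q_L,
\end{equation}
where
\[
q_L=P_{b_j}\left[
\begin{array}{c}
\text{$\{X_1,\dots,X_{L-j}\}$ contains neither $b_i$ nor $b_j$,}\\
\text{and contains $b_m$ for every $m>i$ with $m\neq j$}
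\end{array}\right].
\]
\end{lemma}

\begin{proof}
Use \eqref{eq:identity} for the chains of marks of $a$ and $b$, with $F=f_*\circ\pi$. As shown in Section~\ref{sec:horizon}, all terms are nonnegative. We keep only the following one. Restrict to the event that $X_t=a_t$ for $0\leq t\leq i$, which has probability $(2d)^{-i}$. Take the index $k$ with $Z_k=(i,i)$, and take $y=(j,j)$.

By \eqref{eq:spacetime}, the factor $(G-G')(Z_k,y)$ is the difference of transition probabilities in \eqref{eq:oneterm}. By the assumptions on $a$, the marks preceding $Z_k$ include all the labels $0,\dots,i-1$, and include neither the label $i$ nor the label $j$. Since the points of $b$ are distinct, the marks of the second chain after $(j,j)$ are its visits at times $j+1,\dots,L$. Therefore \eqref{eq:mixed} gives $D(n_k;Z_k,y)\geq q_L$.
\end{proof}

\subsection{Strictness for the segment}

Suppose that $\gamma$ is not straight, and let $m\in\{1,\dots,N-1\}$ be the first index with $\gamma_{m+1}-\gamma_m\neq\gamma_m-\gamma_{m-1}$. We apply Lemma~\ref{l:oneterm} with
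\[
a=\gamma,\qquad b=\sigma,\qquad i=m-1,\qquad j=m+1.
\]
Its assumptions hold because $(\gamma_0,\dots,\gamma_m)$ is straight and $\gamma_{m+1}$ is adjacent to $\gamma_m$. The vector $\gamma_{m+1}-\gamma_{m-1}$ is either $0$ or a sum of two orthogonal unit vectors. Hence
\[
p_2(\gamma_{m+1}-\gamma_{m-1})-p_2(2e_1)\geq(2d)^{-2}.
\]

To bound $q_L$, let the walk start at $\sigma_{m+1}$ and step to $\sigma_m$. If $m+1<N$, let it continue through
\[
\sigma_m+e_2,\quad \sigma_{m+1}+e_2,\quad \sigma_{m+2}+e_2,\quad \sigma_{m+2},\quad\sigma_{m+3},\ \dots,\ \sigma_N.
\]
This route visits all the required points and avoids $\sigma_{m-1}$ and $\sigma_{m+1}$ after time $0$. It has at most $N-m+3$ steps, which is at most $L-j$ when $L\geq N+4$. Spending the remaining time moving in direction $e_2$ shows that $q_L>0$. This proves strictness for $N+4\leq L<\infty$.

If $d\geq3$, a walk started at the end of the route has positive probability never to visit $\{\sigma_{m-1},\sigma_{m+1}\}$. Thus $\inf_{L\geq N+4}q_L>0$, and letting $L\to\infty$ in \eqref{eq:oneterm} gives strictness for $L=\infty$. Theorem~\ref{thm:main} is proved. \qed

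\subsection{Proof of Corollary~\ref{cor:twosided}}

The statements about $\sigma$ are contained in Theorem~\ref{thm:main}. A monotone path satisfies $|\gamma_i|_1=i$ for all $i$, so the upper bound follows from Lemma~\ref{l:extremes}(b) and Theorem~\ref{thm:contraction}. The same argument applies to any path from $0$ to $\{|x|_1=N\}$, after selecting one of its vertices on each sphere $\{|x|_1=i\}$.

If any $d$ or fewer consecutive steps of a monotone path $\gamma$ use different axes, then $\gamma$ is the image of $\tau$ under a symmetry. Otherwise there are $i<j$ with $j-i\leq d$ such that two of the steps between $\gamma_i$ and $\gamma_j$ coincide. Counting shortest paths, we get
\[
p_{j-i}(\tau_j-\tau_i)=(j-i)!\,(2d)^{-(j-i)}>p_{j-i}(\gamma_j-\gamma_i).
\]
Apply Lemma~\ref{l:oneterm} with $a=\tau$ and $b=\gamma$. Since $\Z^d\setminus\{\gamma_i,\gamma_j\}$ is connected, $q_L>0$ for all large $L$, and then $\cov_L(\tau)>\cov_L(\gamma)$. There are finitely many monotone paths with $N$ steps, so one threshold for $L$ works for all of them. \qed

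\section{Extensions to related models}\label{sec:ext}

In the two settings below all points have the same mean local time. The first sum in \eqref{eq:identity} then vanishes, and the test function need not be increasing.

\subsection{Random walk sausages}

The following is an inequality of Kneser--Poulsen type for the set swept out by a finite configuration moving along the walk.

\begin{theorem}\label{thm:sausage}
If $a$ is a contraction of $b$, then for every $L\in\N$,
\[
E_0\,\#\{a_i+X_t: i\leq N,\ t\leq L\}\leq E_0\,\#\{b_i+X_t: i\leq N,\ t\leq L\}.
\]
In particular, among paths with $N$ steps, the segment has the largest expected sausage at every time.
\end{theorem}

\begin{proof}
By the symmetry of the walk, the left-hand side equals $\sum_xP_x[\ell_L(a)\neq0]$, and similarly for $b$. Apply Proposition~\ref{p:horizon} to two walks started from counting measure on $\Z^d$. Both sides of condition (a) equal $1$, and condition (b) follows from Lemma~\ref{l:monotone}. The choice $f(n)=\one\{n=0\}$ gives the claim.
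\end{proof}

\subsection{Random interlacements}

Let $d\geq3$ and $u>0$. Let $\mathcal L^u_x$ be the total number of visits to $x$ by the trajectories of the random interlacement at level $u$, and let $\mathcal I^u=\{x:\mathcal L^u_x\geq1\}$. We use two facts from \cite[Section~1]{Sznitman}. For a finite set $K$, let $e_K(x)$ be the probability that the walk started at $x\in K$ never returns to $K$.
\begin{itemize}
\item[(i)] The field $(\mathcal L^u_x)_{x\in K}$ has the law of the total local time of a Poisson point process of walks with intensity $u\sum_{x\in K}e_K(x)P_x$.
\item[(ii)] For $y\in K$, we have $\sum_{x\in K}e_K(x)\sum_{t\geq0}p_t(y-x)=1$.
\end{itemize}

\begin{theorem}\label{thm:interlacement}
If $a$ is a contraction of $b$, then for every bounded supermodular $f$,
\[
\mathbb E\big[f(\mathcal L^u_{a_0},\dots,\mathcal L^u_{a_N})\big]\geq\mathbb E\big[f(\mathcal L^u_{b_0},\dots,\mathcal L^u_{b_N})\big].
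\]
In particular, among paths with $N$ steps, the segment is both the least likely to be contained in $\mathcal I^u$ and the least likely to be disjoint from it.
\end{theorem}

\begin{proof}
Let $K=\{a_0,\dots,a_N\}$ and start the walk from the measure $ue_K$. List its marks as in Section~\ref{sec:horizon}, now with no time horizon, and retain only their labels. By transience and the strong Markov property, these form a killed chain on $E=\{0,\dots,N\}$. By (ii),
\[
h(j)=u,\qquad G(i,j)=\one\{j>i,\ a_j=a_i\}+\sum_{t\geq1}p_t(a_j-a_i).
\]
Define the second chain in the same way from $b$. Then $h=h'$, and Lemma~\ref{l:monotone} gives $G\geq G'$, with equality on the diagonal. Hence \eqref{eq:signs} holds for $F=f(n+\cdot)$, for every $n\in\N^E$. Let $\Pi$ and $\Pi'$ be the images of $\kP_\mu$ and $\kP'_{\mu'}$ under $n_\zeta$. These are finite measures, and Proposition~\ref{p:identity} yields
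\begin{equation}\label{eq:levy}
\int\big(f(n+m)-f(n)\big)\,(\Pi-\Pi')(dm)\geq0\qquad\text{for all }n\in\N^E.
\end{equation}

For $s\in[0,1]$, let $S_s$ be the sum of the points of a Poisson process on $\N^E$ with intensity $\Pi_s=s\Pi+(1-s)\Pi'$. By (i), $S_1$ and $S_0$ have the laws of the interlacement local times on $a$ and on $b$. We have
\[
\mathbb E[f(S_s)]=e^{-\Pi_s(\N^E)}\sum_{k\geq0}\frac1{k!}\int f(m_1+\dots+m_k)\,\Pi_s(dm_1)\cdots\Pi_s(dm_k).
\]
Since $f$ is bounded, this may be differentiated term by term, and \eqref{eq:levy} gives
\[
\frac{d}{ds}\mathbb E[f(S_s)]=\mathbb E\Big[\int\big(f(S_s+m)-f(S_s)\big)\,(\Pi-\Pi')(dm)\Big]\geq0.
\]
This proves the inequality. The last assertion follows from Lemma~\ref{l:extremes}(a), with $f=f_*$ and with $f(n)=\one\{n=0\}$.
\end{proof}

\end{document}
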